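\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}
\title{A short proof of the Gaussian beta ensemble limit for
Schr\"odinger operators with critically decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakano proved that the rescaled eigenvalues of a one-dimensional
Schr\"odinger operator, whose random potential decays like $t^{-1/2}$,
converge to the bulk limit of the Gaussian beta ensemble. He deduced that
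the circular and Gaussian beta ensembles have the same limit. We give a
short proof of both statements. It uses one averaging identity, one first
moment bound, and one diffusion limit on an interval where the coefficients
are regular.
\end{abstract}

\section{Introduction}

The bulk limits of the beta ensembles have two descriptions by stochastic
differential equations. Killip and Stoiciu \cite{KS} described the limit
$\zeta^C_\beta$ of the circular ensemble by an equation that is singular at
its initial time. Valk\'o and Vir\'ag \cite{VV1} described the limit
$\zeta^G_\beta$ of the Gaussian ensemble, the Sine$_\beta$ process, by one
that is singular at its final time. Both arise from random potentials
decaying like $t^{-1/2}$. Kritchevski, Valk\'o and Vir\'ag \cite{KVV}
obtained $\zeta^G_\beta$ on the lattice; see \cite{MT} for Dirac operators.
In the continuum, Kotani and Nakano \cite{KN} obtained $\zeta^C_\beta$.
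Nakano \cite{N} then obtained $\zeta^G_\beta$ for the same operator, so the
two limits agree. Valk\'o and Vir\'ag \cite[Theorem 28]{VV2} later proved
this equality directly, by reversing hyperbolic Brownian motion in the
Sine$_\beta$ operator. Together with \cite{KN}, that gives a second proof of
Nakano's theorem.

This note reproves the main result of \cite{N}, namely Theorem 1.4 and
Corollaries 1.6 and 1.7 there, using no result of \cite{KN,N,VV2}. The other
model of \cite{N}, with a size-dependent coupling constant, is not
considered.

\subsection{Set up}

Let $M$ be a compact connected Riemannian manifold without boundary, and let
$\langle f\rangle=\int_Mf\,dx$ be the average for the normalized volume. Let
$(X_t)$ be Brownian motion on $M$, with generator $\cL=\frac12\Delta$ and
any initial law. Let $F\in C^\infty(M)$ be real and non-constant with
$\langle F\rangle=0$. Let $a\in C^1[0,\infty)$ be non-increasing with
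$a(t)=t^{-1/2}(1+o(1))$ as $t\to\infty$. Consider
\[
H_L=-\frac{d^2}{dt^2}+a(t)F(X_t)\quad\text{on }[0,L]
\]
with Dirichlet boundary conditions and eigenvalues $E_n(L)$. Fix
$E_0=\kappa^2$, $\kappa>0$, and put
\[
\xi_L=\sum_{n:\,E_n(L)>0}\delta_{L(\sqrt{E_n(L)}-\kappa)} .
\]
The \emph{counting function} of a point process $\xi$ equals $\xi((0,c])$
for $c\ge0$ and $-\xi((c,0])$ for $c<0$. That of $\xi_L$ is denoted by
$N_L(c)$. Set
\[
g=(\cL+2i\kappa)^{-1}F,\quad C(E_0)=\langle|\nabla g|^2\rangle>0,\quad
D=\sqrt{\frac{C(E_0)}{2E_0}},\quad \beta=\frac{8E_0}{C(E_0)}=\frac4{D^2}.
\]

\subsection{Results}

Let $Z$ be a complex Brownian motion with independent standard real and
imaginary parts. For $c\in\R$ and $0\le t<1$, let $\Psi_t(c)$ solve
\begin{equation}\label{sine}
d\Psi_t(c)=2c\,dt+\frac{D}{\sqrt{1-t}}
\re\bigl[(e^{i\Psi_t(c)}-1)\,dZ_t\bigr],\qquad\Psi_0(c)=0 .
\end{equation}
For $t>0$ the function $\Psi_t$ is strictly increasing, and
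$\Psi_{1-}(c)=\lim_{t\uparrow1}\Psi_t(c)$ exists and belongs to $2\pi\Z$
almost surely (see the Appendix). The time change $t=1-e^{-\beta s/4}$ turns
\eqref{sine} into the stochastic sine equation with parameter $2c$, which
defines $\zeta^G_\beta$ in \cite{VV1}. Thus $\Psi_{1-}(c)/2\pi$ is the
counting function of $\zeta^G_\beta$ at $2c$.

\begin{theorem}[Nakano]\label{main}
For any $c_1,\dots,c_d\in\R$, as $L\to\infty$,
\[
\bigl(N_L(c_j)\bigr)_{j=1}^d\dto\frac1{2\pi}\bigl(\Psi_{1-}(c_j)\bigr)_{j=1}^d .
\]
Hence $\xi_L$ converges in distribution to the image of $\zeta^G_\beta$
under $\lambda\mapsto\lambda/2$.
\end{theorem}

\noindent
The limit is translation invariant \cite{VV1} and so has no fixed atoms. It
therefore does not matter whether the intervals include their endpoints.

\begin{corollary}[Nakano]\label{equal}
For every $\beta>0$, $\zeta^C_\beta$ and $\zeta^G_\beta$ have the same law.
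\end{corollary}

As in \cite{VV1,N}, we count eigenvalues by matching two Pr\"ufer phases,
one started from each end. The proof in \cite{N} matches them at a point
$L^p$ with $p<1$, outside the range of the diffusion limit. It therefore
needs an analysis of the stretch $[L^p,\epsilon L]$ and a separate
equidistribution theorem for the phase. It also relies on \cite{KN} for the
stretch $[0,L^p]$ and for a reduction to $a(t)=t^{-1/2}$.

We match at $\epsilon L$ instead, and let $\epsilon\to0$ slowly. The part
to the left of $\epsilon L$ is disposed of by a first moment. On the right
there is an ordinary diffusion limit, and this limit already contains the
equidistribution: the phase carries an additive Gaussian term of variance
proportional to $\log(1/\epsilon)$, independent of the relative phase. We
also normalize the Pr\"ufer phase by the same $\kappa$ at all energies. This
makes it exactly monotone in the energy and lets one corrector serve all
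energies. Corollary \ref{equal} follows by reading $[\epsilon L,L]$ in both
directions.

The individual tools are not new. Using the sign of the relative phase to
turn its mean into an $L^1$ bound is due to \cite{KS}. The additive
Brownian term appears in \cite{KVV}, where it is used to study the process
Sch$_\tau$. The averaging identity is the corrector method of \cite{PSV},
applied to this model in \cite{KU,KN,N}.

Section 2 contains the counting formula and the averaging identity. Theorem
\ref{main} is proved in Section 3 and Corollary \ref{equal} in Section 4.
The Appendix states the two general limit theorems that we use. The
constants $C$, and those implied by $O(\cdot)$, may depend on $M,F,a,E_0,c$
and on a given function $h$, but not on $L$ or on the time interval.

\section{Preparation}

\subsection{Pr\"ufer phase and counting}

Let $q$ be continuous on $[0,T]$, and let $x$ solve $-x''+qx=Ex$ with
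$x_0=0$, $x'_0>0$. Define the \emph{phase} of $q$ by
$(x,x'/\kappa)=r\,(\sin\frac\varphi2,\cos\frac\varphi2)$ with $r>0$ and
$\varphi_0=0$. Then
\begin{equation}\label{prufer}
\varphi'=2\kappa+\frac{E-E_0-q}{\kappa}\,(1-\cos\varphi).
\end{equation}
The derivative $\partial_E\varphi$ solves a linear equation with source
$(1-\cos\varphi)/\kappa\ge0$, which vanishes only at isolated times. Hence
$\varphi_t$ is strictly increasing in $E$ for $t>0$. We write $\varphi_t(c)$
for the phase at $E=(\kappa+c/L)^2$, always with $L>|c|/\kappa$.

Choose a matching point $\ell\in[0,T]$. Let $\varphi^-(c)$ be the phase of
$q$ at time $\ell$, let $\varphi^+(c)$ be the phase of $q(T-\cdot)$ at time
$T-\ell$, and put $S=\varphi^-+\varphi^+$. The Wronskian of the two
corresponding solutions is a nonzero multiple of $\sin(S/2)$. So
$(\kappa+c/L)^2$ is a Dirichlet eigenvalue on $[0,T]$ exactly when
$S(c)\in2\pi\Z$. As $S$ is continuous and strictly increasing, the counting
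function of the rescaled eigenvalues is
\begin{equation}\label{count}
n\bigl(S(c)-S(0),\,S(0)\bigr),\qquad\text{where}\quad
n(\psi,u):=\Bigl\lfloor\frac{\psi+u}{2\pi}\Bigr\rfloor
-\Bigl\lfloor\frac u{2\pi}\Bigr\rfloor .
\end{equation}

We regard $n$ as a function on $\R\times\T$, where $\T=\R/2\pi\Z$. Let $A$
be a random vector in $\R^d$, and let $U$ be uniform on $\T$ and independent
of $A$. Then $n$ is almost surely continuous at each $(A_j,U)$. Let $\rho$
be the bounded Lipschitz distance between laws on $\R^d\times\T$. It is
invariant under rotations of $\T$, and so is the law of $(A,U)$.
Conditioning on $u$ therefore gives
\begin{equation}\label{rot}
\rho\bigl((A',\Theta'+u),(A,U)\bigr)\le\rho\bigl((A',\Theta'),(A,U)\bigr)
\end{equation}
whenever $u$ is independent of $(A',\Theta')$.

\subsection{Averaging}

Now take $q(t)=b(t)F(X_t)$ with $b$ deterministic. Equation \eqref{prufer}
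becomes
\begin{equation}\label{ode}
\varphi'=2\kappa+b(t)V(\varphi,X_t)+\mu(1-\cos\varphi),
\end{equation}
\[
V(\varphi,x):=-\frac{F(x)}{\kappa}(1-\cos\varphi),\qquad
\mu:=\frac{2c}L+\frac{c^2}{\kappa L^2}.
\]
We work on an interval $I=[t_0,t_1]$ on which $b$ is a translate or a mirror
image of $a|_J$, for some interval $J\subset[s,L]$ with $s\ge1$. Then $b$ is
monotone on $I$, $|I|\le L$, and
\begin{equation}\label{small}
\frac1L+\max_Ib+\int_Ib^3+\Bigl(\int_Ib^4\Bigr)^{1/2}\le Cs^{-1/2}.
\end{equation}
We write $\cO(\delta)$ for a continuous adapted process $e_t$ with
$\E\sup_I|e_t|\le C\delta$.

For $f\in C^\infty(M)$, the process
$Y^f_t=f(X_t)-f(X_0)-\int_0^t\cL f(X_r)\,dr$ is a martingale, and
$d[Y^{f_1},Y^{f_2}]_t=(\nabla f_1\cdot\nabla f_2)(X_t)\,dt$. Put
$g_0=\cL^{-1}F$, which is real and non-constant. Call
$h(\varphi,x)=\sum_me^{im\varphi}h_m(x)$ \emph{admissible} if the sum is
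finite and each $h_m$ is smooth. Its average over $\T\times M$ is
$\bar h=\langle h_0\rangle$.

\begin{lemma}\label{avg}
Let $\varphi=\varphi(c)$ and $t\in I$, and let all integrals run over
$[t_0,t]$.

\noindent{\rm(1)} For every admissible $h$,
\[
\int b^2\,h(\varphi_r,X_r)\,dr=\bar h\int b^2\,dr+\cO(s^{-1/2}).
\]
{\rm(2)} There is a real constant $\eta$, independent of $c$, such that
\begin{align*}
\varphi_t-\varphi_{t_0}={}&\Bigl(2\kappa+\frac{2c}L\Bigr)(t-t_0)
+\eta\int b^2\,dr\\
&+\frac1\kappa\int b\,dY^{g_0}
-\frac1\kappa\re\int b\,e^{i\varphi}\,dY^g+\cO(s^{-1/2}).
\end{align*}
\end{lemma}

\begin{proof}
The operator $\cL+2im\kappa$ is invertible on $C^\infty(M)$ for $m\ne0$, and
$\cL$ is invertible on functions of mean zero. So for each admissible $h$
there is an admissible $\hat h$ with
$(\cL+2\kappa\partial_\varphi)\hat h=\bar h-h$. Let $w$ be positive,
monotone and $C^1$ on $I$. It\^o's formula for $w(t)\hat h(\varphi_t,X_t)$
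and \eqref{ode} give
\begin{equation}\label{ito}
\int w\,(h-\bar h)\,dr=\sum_m\int w\,e^{im\varphi}\,dY^{\hat h_m}
+\int wb\,V\partial_\varphi\hat h\,dr+O(\max_Iw).
\end{equation}
The last term is deterministically bounded. It collects the boundary values
of $w\hat h$, the integral $\int w'\hat h\,dr$, and
$\mu\int w(1-\cos\varphi)\partial_\varphi\hat h\,dr$; here we use
$\int_I|w'|\le\max_Iw$ and $|\mu|\,|I|\le C$.

For (1), take $w=b^2$ and use Doob's inequality and \eqref{small}.

For (2), integrate \eqref{ode}. We have $\bar V=0$ and
$\hat V=\kappa^{-1}(g_0-\re(e^{i\varphi}g))$. By \eqref{ito} with $w=b$, the
integral $\int bV\,dr$ equals the two stochastic integrals in (2), plus
$\int b^2V\partial_\varphi\hat V\,dr$, plus $O(s^{-1/2})$. Apply (1) to
$V\partial_\varphi\hat V$ and call its average $\eta$. Next take $w=1/L$ and
$h=\cos\varphi$. Then $\hat h=-\sin\varphi/2\kappa$ does not depend on $x$,
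so \eqref{ito} has no martingale term and gives
$\mu\int\cos\varphi\,dr=O(s^{-1/2})$. Finally,
$\mu(t-t_0)=2c(t-t_0)/L+O(1/L)$.
\end{proof}

\section{Convergence to the Gaussian beta ensemble limit}

\subsection{A priori estimate near the origin}

\begin{lemma}\label{left}
Let $b=a$, and let $\ell=\ell(L)$ satisfy $\ell\to\infty$ and $\ell/L\to0$.
Then $\E|\varphi_\ell(c)-\varphi_\ell(0)|\to0$.
\end{lemma}

\begin{proof}
By monotonicity in the energy, $\alpha_t=\varphi_t(c)-\varphi_t(0)$ has the
sign of $c$. Fix $s\ge1$. Apply Lemma \ref{avg}(2) on $[s,\ell]$ to $c$ and
to $0$, subtract, and take expectations:
\[
\E|\alpha_\ell|=|\E\alpha_\ell|\le\E|\alpha_s|+2|c|\ell/L+Cs^{-1/2}.
\]
Gronwall's inequality applied to \eqref{ode} gives $|\alpha_s|\le C_s/L$,
with $C_s$ deterministic. Let $L\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{Derivation of the SDE}

In this subsection and the next, $X$ is stationary and $c_1,\dots,c_d$ are
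fixed. For $0<\epsilon<1$ we traverse $[\epsilon L,L]$ in either direction:
\[
\begin{array}{lll}
\text{backward:}&b(t)=a(L-t),&\sigma(t)=(1-t)^{-1/2},\\[2pt]
\text{forward:}&b(t)=a(\epsilon L+t),&\sigma(t)=(\epsilon+t)^{-1/2}.
\end{array}
\]
Theorem \ref{main} needs only the backward case. In both cases
$\sqrt L\,b(Lt)\to\sigma(t)$ uniformly on $[0,1-\epsilon]$, and
$\int_0^{1-\epsilon}\sigma^2=\log(1/\epsilon)$. Put
\[
\psi^L_t(c)=\varphi_{Lt}(c)-\varphi_{Lt}(0),\qquad
A^\epsilon_L=\bigl(\psi^L_{1-\epsilon}(c_j)\bigr)_{j=1}^d,\qquad
\Theta^\epsilon_L=\varphi_{(1-\epsilon)L}(0).
\]
Let $A^\epsilon=(\psi_{1-\epsilon}(c_j))_{j=1}^d$, where
\begin{equation}\label{limit}
d\psi_t(c)=2c\,dt+D\sigma(t)\re\bigl[(e^{i\psi_t(c)}-1)\,dZ_t\bigr],
\qquad\psi_0(c)=0 .
\end{equation}
Let $B$ be a standard real Brownian motion independent of $Z$, and set
\[
\Theta^\epsilon=\gamma\int_0^{1-\epsilon}\sigma\,dB
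+D\re\int_0^{1-\epsilon}\sigma\,dZ,\qquad
\gamma:=\kappa^{-1}\langle|\nabla g_0|^2\rangle^{1/2}>0 .
\]

\begin{proposition}\label{sde}
For fixed $\epsilon$ there are deterministic numbers $m^\epsilon_L$ such that
$(A^\epsilon_L,\Theta^\epsilon_L-m^\epsilon_L)\dto(A^\epsilon,\Theta^\epsilon)$
as $L\to\infty$.
\end{proposition}

\begin{proof}
For $0\le t\le1-\epsilon$ define the martingales
\[
B^L_t=\frac1\kappa\int_0^{Lt}b\,dY^{g_0},\qquad
Z^L_t=-\frac1\kappa\int_0^{Lt}b\,e^{i\varphi_r(0)}\,dY^g_r .
\]
Lemma \ref{avg}(2) with $s=\epsilon L$ gives, with $m^\epsilon_L$
deterministic,
\begin{align}
\psi^L_t(c)&=2ct+\re\int_0^t(e^{i\psi^L_r(c)}-1)\,dZ^L_r
+\cO((\epsilon L)^{-1/2}),\label{rel}\\
\Theta^\epsilon_L&=m^\epsilon_L+B^L_{1-\epsilon}+\re Z^L_{1-\epsilon}
+\cO((\epsilon L)^{-1/2}).\label{base}
\end{align}
The brackets $[B^L,B^L]$, $[Z^L,\overline{Z^L}]$, $[Z^L,Z^L]$ and
$[Z^L,B^L]$ have the form
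$\kappa^{-2}\int_0^{Lt}b^2h(\varphi_r(0),X_r)\,dr$, where $h$ is,
respectively,
\[
|\nabla g_0|^2,\qquad|\nabla g|^2,\qquad
e^{2i\varphi}\nabla g\cdot\nabla g,\qquad
-e^{i\varphi}\nabla g\cdot\nabla g_0 .
\]
They are bounded uniformly in $L$. By Lemma \ref{avg}(1) they converge in
probability to $\gamma^2\int_0^t\sigma^2$, $2D^2\int_0^t\sigma^2$, $0$ and
$0$. The martingale central limit theorem (Theorem \ref{standard}(1)) yields
\[
(B^L,Z^L)\dto\Bigl(\gamma\int_0^\cdot\sigma\,dB,\ D\int_0^\cdot\sigma\,dZ\Bigr).
\]
By \eqref{rel} and Theorem \ref{standard}(2), this convergence holds jointly
with $(\psi^L(c_j))_j\dto(\psi(c_j))_j$. Now use \eqref{base}.
\end{proof}

\subsection{Behavior as $\epsilon\to0$}

\begin{lemma}\label{diag}
Suppose that $A^\epsilon\dto A$ as $\epsilon\to0$, and let $U$ be uniform on
$\T$ and independent of $A$. Then there are $\epsilon_L\to0$ with
$\epsilon_LL\to\infty$ such that
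\[
(A^{\epsilon_L}_L,\Theta^{\epsilon_L}_L)\dto(A,U)\quad\text{in }\R^d\times\T .
\]
If the hypothesis holds in both directions, with possibly different limits,
the same $\epsilon_L$ can be used for both.
\end{lemma}

\begin{proof}
The term $\gamma\int\sigma\,dB$ is Gaussian with variance
$\gamma^2\log(1/\epsilon)$. It is independent of $Z$, while $A^\epsilon$ is
a function of $Z$. So for $p\in\R^d$ and integers $m\ne0$,
\[
\bigl|\E\,e^{ip\cdot A^\epsilon+im\Theta^\epsilon}\bigr|
\le\epsilon^{m^2\gamma^2/2}\to0 .
\]
With the hypothesis, which covers $m=0$, this gives
$(A^\epsilon,\Theta^\epsilon)\dto(A,U)$ in $\R^d\times\T$. By Proposition
\ref{sde} and \eqref{rot} with $u=m^\epsilon_L$,
\[
\limsup_{L\to\infty}\rho\bigl((A^\epsilon_L,\Theta^\epsilon_L),(A,U)\bigr)
\le\rho\bigl((A^\epsilon,\Theta^\epsilon),(A,U)\bigr)=:\rho_\epsilon,
\]
and $\rho_\epsilon\to0$. Choose increasing $L_k\ge k^2$ such that, for
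$\epsilon=1/k$ and $L\ge L_k$, the distance on the left is at most
$\rho_{1/k}+1/k$. Put $\epsilon_L=1/k$ for $L_k\le L<L_{k+1}$. The $L_k$ may
be enlarged, so one choice serves both directions.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In the backward case \eqref{limit} is \eqref{sine}. So Lemma \ref{diag}
applies with $A=(\Psi_{1-}(c_j))_j$. Use \eqref{count} for $H_L$, with the
matching point $\ell=\epsilon_LL$.

Let $\varphi$ be the phase started from the origin. Put $\tau=\ell^{1/4}$
and $u_L=\varphi_{\ell-\tau}(0)+2\kappa\tau$. By \eqref{ode} and Lemma
\ref{left},
\begin{equation}\label{minus}
|\varphi^-(0)-u_L|\le C\tau\,a(\ell-\tau)\to0,\qquad
\E|\varphi^-(c_j)-\varphi^-(0)|\to0 .
\end{equation}
The variable $u_L$ depends only on $X|_{[0,\ell-\tau]}$, and $\varphi^+$
depends only on $X|_{[\ell,L]}$. Since $M$ is compact and connected, the
transition kernel of $X$ satisfies
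$\sup_x\|P_\tau(x,\cdot)-dx\|_{\rm TV}\to0$. By the Markov property, we may
therefore suppose that $X|_{[\ell,L]}$ is stationary and independent of
$u_L$, at the cost of $o(1)$ in total variation in their joint law.
Stationary Brownian motion is reversible, so the pair
$\bigl((\varphi^+(c_j)-\varphi^+(0))_j,\varphi^+(0)\bigr)$ then has the law
of the backward pair $(A^{\epsilon_L}_L,\Theta^{\epsilon_L}_L)$. Lemma
\ref{diag}, \eqref{rot} with $u=u_L$, and \eqref{minus} now give
\[
\bigl((S(c_j)-S(0))_j,\ S(0)\bigr)\dto\bigl((\Psi_{1-}(c_j))_j,\ U\bigr)
\quad\text{in }\R^d\times\T .
\]
By \eqref{count} and the continuous mapping theorem,
\[
\bigl(N_L(c_j)\bigr)_j\dto\bigl(n(\Psi_{1-}(c_j),U)\bigr)_j
=\frac1{2\pi}\bigl(\Psi_{1-}(c_j)\bigr)_j ,
\]
where the equality holds because $\Psi_{1-}(c_j)\in2\pi\Z$. Convergence of
$\xi_L$ follows by approximating each $f\in C_c(\R)$ uniformly by step
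functions supported in a fixed interval. \qed

\section{Coincidence of the two limits}

We recall the description of $\zeta^C_\beta$ from \cite[Section 1]{KS},
written with $D=2/\sqrt\beta$ and spectral parameter $2c$. For each $c$, the
equation
\begin{equation}\label{ks}
d\Phi_t(c)=2c\,dt+\frac D{\sqrt t}\re\bigl[(e^{i\Phi_t(c)}-1)\,dZ_t\bigr],
\qquad0<t\le1,
\end{equation}
has a unique solution with $c\,\Phi_t(c)\ge0$ and $\E\Phi_t(c)=2ct$. The
process $\zeta^C_\beta$, scaled by $1/2$, is the inverse image under
$\Phi_1$ of an independent uniform translate of $2\pi\Z$. Thus the counting
function of $\zeta^C_\beta$ at $2c$ is $n(\Phi_1(c),U)$, with $U$ uniform on
$\T$ and independent of $\Phi$.

\begin{proof}[Proof of Corollary \ref{equal}]
Multiplying $F$ by a constant, we can realize any $\beta>0$. Let
$\Phi^\epsilon$ solve \eqref{ks} on $[\epsilon,1]$ with
$\Phi^\epsilon_\epsilon=0$ and the same $Z$. Then
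$(\Phi^\epsilon_1(c_j))_j$ has the law of the forward $A^\epsilon$. The
difference $\Phi_t(c)-\Phi^\epsilon_t(c)$ is a martingale on $[\epsilon,1]$.
It keeps the sign of $c$, because solutions cannot cross by pathwise
uniqueness. Hence $\E|\Phi_1(c)-\Phi^\epsilon_1(c)|=2|c|\epsilon$, and Lemma
\ref{diag} applies in the forward case with $A=(\Phi_1(c_j))_j$.

Choose $\epsilon_L$ for both directions. Consider the Dirichlet operator
with potential $a(t)F(X_t)$ on $[\epsilon_LL,L]$, where $X$ is stationary.
Compute its counting function by \eqref{count} twice. With the matching
point at the left endpoint we get the backward pair of Lemma \ref{diag}, so
the counts at $c_1,\dots,c_d$ converge in law to
$(\Psi_{1-}(c_j)/2\pi)_j$. With the matching point at the right endpoint we
get the forward pair, so the same counts converge in law to
$(n(\Phi_1(c_j),U))_j$. The counting functions of $\zeta^G_\beta$ and
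$\zeta^C_\beta$ therefore have the same finite-dimensional distributions.
\end{proof}

\section{Appendix}

Proposition \ref{sde} uses the following special cases of
\cite[Theorem 7.1.4]{EK} and \cite[Theorem 5.4]{KP}. Convergence of
processes is in $C[0,T]$.

\begin{theorem}\label{standard}
Let $W^L$ be continuous $\R^k$-valued martingales on $[0,T]$ with $W^L_0=0$
and $\sup_L\E|W^L_T|^2<\infty$. Suppose that for each $t$ the matrix of
brackets of $W^L$ at time $t$ converges in probability to $\Sigma(t)$, where
$\Sigma$ is continuous and deterministic.

\noindent{\rm(1)} $W^L\dto W$, the centered Gaussian process with
independent increments and covariance matrix $\Sigma(t)$ at time $t$.

\noindent{\rm(2)} Let $f$ be a bounded Lipschitz matrix-valued function. Let
$x^L$ and $v^L$ be continuous adapted processes with
$x^L=v^L+\int_0^\cdot f(x^L)\,dW^L$. Suppose that $v^L$ converges uniformly
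in probability to a deterministic $v$. Then $(x^L,W^L)\dto(x,W)$, where $x$
is the unique solution of $x=v+\int_0^\cdot f(x)\,dW$.
\end{theorem}

Finally we recall, following \cite[Section 2]{VV1}, why \eqref{sine} has the
properties stated in the Introduction. The coefficients are Lipschitz on
compact subintervals of $[0,1)$, so the solution has a version continuous in
$(t,c)$. For $c<c'$, the difference $\delta=\Psi(c')-\Psi(c)$ solves
$d\delta=2(c'-c)\,dt+\delta\,dK$ for a continuous martingale $K$ on $[0,1)$.
Writing ${\cal E}$ for the stochastic exponential of $K$, we get
$\delta_t=2(c'-c)\int_0^t{\cal E}_t{\cal E}_r^{-1}dr>0$. So $\Psi_t$ is
strictly increasing for $t>0$. Since $\Psi_t(0)=0$, the martingale
$\Psi_t(c)-2ct$ is bounded on one side, and it converges as $t\uparrow1$.
Its bracket $D^2\int_0^1|e^{i\Psi_t(c)}-1|^2(1-t)^{-1}dt$ is then finite,
which forces $\Psi_{1-}(c)\in2\pi\Z$.

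\begin{thebibliography}{99}
\bibitem{EK} S. N. Ethier and T. G. Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{KS} R. Killip and M. Stoiciu, Eigenvalue statistics for CMV
matrices: from Poisson to clock via random matrix ensembles,
\emph{Duke Math. J.} {\bf146} (2009), 361--399; arXiv:math-ph/0608002.

\bibitem{KN} S. Kotani and F. Nakano, Level statistics of one-dimensional
Schr\"odinger operators with random decaying potential, arXiv:1210.4224.

\bibitem{KU} S. Kotani and N. Ushiroya, One-dimensional Schr\"odinger
operators with random decaying potentials,
\emph{Comm. Math. Phys.} {\bf115} (1988), 247--266.

\bibitem{KVV} E. Kritchevski, B. Valk\'o and B. Vir\'ag, The scaling limit
of the critical one-dimensional random Schr\"odinger operator,
\emph{Comm. Math. Phys.} {\bf314} (2012), 775--806.

\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic
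integrals and stochastic differential equations,
\emph{Ann. Probab.} {\bf19} (1991), 1035--1070.

\bibitem{MT} G. R. Moreno Flores and A. Taarabt, One-dimensional discrete
Dirac operators in a decaying random potential II: clock, Schr\"odinger and
Sine statistics, arXiv:2301.13107.

\bibitem{N} F. Nakano, Level statistics for one-dimensional Schr\"odinger
operators and Gaussian beta ensemble,
\emph{J. Stat. Phys.} {\bf156} (2014), 66--93; arXiv:1312.6901.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan,
Martingale approach to some limit theorems, in \emph{Papers from the Duke
Turbulence Conference}, Duke Univ. Math. Series III, 1977.

\bibitem{VV1} B. Valk\'o and B. Vir\'ag, Continuum limits of random matrices
and the Brownian carousel, \emph{Invent. Math.} {\bf177} (2009), 463--508.

\bibitem{VV2} B. Valk\'o and B. Vir\'ag, The Sine$_\beta$ operator,
\emph{Invent. Math.} {\bf209} (2017), 275--327.
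\end{thebibliography}

\end{document}
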